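\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A short proof of the finiteness of trace fields in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

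\begin{abstract}
Consider rank two local systems with cyclotomic determinant and infinite monodromy at the cusps, on pointed curves of type $(g,n)$ over finite fields of characteristic $p$. A theorem of Lam says that only finitely many of their trace fields are unramified at $p$ and of bounded degree. We give a short proof, which needs no hypothesis at $p$ and treats all characteristics at once. It rests on two observations about totally degenerate abelian schemes. Under real multiplication, dividing by the separable $p$-power torsion makes the Kodaira--Spencer map injective. In a family of curves, the endomorphism ring can grow only by a bounded index. We use no Dieudonn\'e theory, partial Hasse invariants, or independence of $\ell$ of monodromy groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{pointed curve of type $(g,n)$} over a perfect field is a pair $(\bar C,Z)$, where $\bar C$ is a smooth, projective, geometrically connected curve of genus $g$, and $Z$ is a reduced divisor of degree $n\geq 1$. We put $C=\bar C-Z$ and call the points of $Z$ \emph{cusps}.

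\begin{defn}
Let $(\bar C,Z)$ be a pointed curve over $\F_q$, and $\ell_0$ a prime not dividing $q$. We write $\mathscr L(\bar C,Z)$ for the set of rank two $\overline{\Q}_{\ell_0}$-local systems on $C$ which have determinant $\overline{\Q}_{\ell_0}(-1)$, and on which the inertia group of every cusp acts with infinite image. The \emph{trace field} of such a local system is the number field generated by its Frobenius traces at the closed points of $C$.
\end{defn}

\begin{thm}\label{thm:main}
Fix $g$, $n$ and $d$. Let $q$ run over all powers of all primes, and $(\bar C,Z)$ over all pointed curves of type $(g,n)$ over $\F_q$. Then only finitely many fields of degree at most $d$ occur as trace fields of members of $\mathscr L(\bar C,Z)$.
\end{thm}

\begin{rmk}
The main theorem of Lam \cite[Theorem~1.2]{Lam} is the case where the characteristic $p$ is fixed and the fields are unramified at $p$. His second theorem \cite[Theorem~1.4]{Lam} lets $p$ vary, but requires the fields to be totally split at $p$. Theorem~\ref{thm:main} contains both, and confirms the expectation stated there that the conditions at $p$ are unnecessary.
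\end{rmk}

\subsection{Context}
The question comes from computations of Kontsevich \cite[\S0.1]{Kon} and from the function field form of Maeda's conjecture; see \cite{Lam}, which contains the only earlier proof known to us. We keep the frame of that proof: realize the local system in an abelian scheme by Drinfeld's theorem, bound the Hodge degree after an isogeny, and compare monodromy along a mapping space of finite type. The bound and the mapping space go back to Faltings \cite{Fal} in characteristic zero, and to Snowden--Tsimerman \cite{ST} and Krishnamoorthy--Yang--Zuo \cite{KYZ} in the present setting.

We replace the two steps where the work lies. The first is the bound on the Hodge degree. In \cite{Lam}, which builds on \cite{KYZ}, it needs logarithmic Dieudonn\'e crystals, repeated Frobenius untwisting, a proof that the untwisting stops, and partial Hasse invariants. We use one \'etale isogeny and a computation with periods at a cusp. The link between separable $p$-torsion and the Kodaira--Spencer map is due to Voloch \cite{Vol}, who showed that an ordinary abelian variety of maximal Kodaira--Spencer rank has no such torsion. Proposition~\ref{prop:arakelov} is a converse in our situation. Quotients by separable torsion are studied by R\"ossler, and Lemma~\ref{lem:finite} is an easy instance of his finiteness results \cite[Theorem~1.2]{Ros}.

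The second is the passage from a bounded family to finitely many fields. In \cite{Lam} this is done by bounding the ramification of the fields, using Chin's theorem on independence of $\ell$ and a study of trace fields under \'etale covers. We work with a single $\ell$ and bound the whole endomorphism ring. That Tate's conjecture stops endomorphisms from jumping when monodromy does not drop is a familiar idea, going back to Serre and Noot; see for example \cite[Appendix]{OSZ}. Total degeneration is what lets us apply it to \emph{geometric} monodromy.

\subsection{Sketch of proof of Theorem~\ref{thm:main}}
Drinfeld's theorem gives an abelian scheme $B\to C$ whose endomorphism algebra is the trace field $F$. Near a cusp, $B$ is a torus modulo a lattice of periods, and its Kodaira--Spencer map is the logarithmic derivative of the periods. If this map has a kernel, then the action of $\OO_F$ and the Cartier operator produce a period with a $p$-th root outside the lattice, hence a separable point of order $p$. We can remove all such points by an isogeny. The usual Arakelov inequality then holds.

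After adding level structure, the abelian schemes $A=(B\times B^t)^4$ therefore lie in finitely many families. In each family, the endomorphism ring of a member lies between the generic endomorphism ring and its dual lattice. So finitely many rings occur. Finally, $F$ is recovered from one of these rings by taking invariants under a group of isometries and passing to the centre.

\subsection{Notation}
We write $p$ for the characteristic of $\F_q$ and $k=\overline{\F}_p$. A separable closure of a field $K$ is denoted $K^s$. For an abelian scheme $B$, we write $B^t$ for its dual, $T_\ell B$ and $V_\ell B$ for its Tate modules, and $\End(B)$ for its endomorphisms over the base. On a normal integral base these are the endomorphisms of the generic fibre \cite[I.2.7]{FC}, and on a curve we pass freely between $B$ and its generic fibre. For $B\to C$, the vector bundle on $\bar C$ of invariant differentials of the N\'eron model is $\omega_B$. We call $B$ \emph{totally degenerate} at a place if the identity component of the special fibre of its N\'eron model is a torus.

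\section{Drinfeld's abelian schemes}

Let $(\bar C,Z)/\F_q$ have type $(g,n)$, and let $\LL\in\mathscr L(\bar C,Z)$ have trace field $F$ of degree $d$. We first set aside the reducible case.

\begin{lem}\label{lem:reducible}
If $\LL$ is reducible, then $F$ is a cyclotomic field.
\end{lem}

\begin{proof}
Let $\chi\subset\LL$ have rank one, so that the quotient is $\chi^{-1}(-1)$. By class field theory, $\chi$ has finite order on $\pi_1(C_k)$. The nilpotent monodromy operator at a cusp is non-zero, and gives an isomorphism $\chi^{-1}\cong\chi$ on the decomposition group. That group has open image in $\Gal(k/\F_q)$, so $\chi$ has finite order. The trace at a point with residue field $\F_{q'}$ is thus $\zeta+q'\zeta^{-1}$ for a root of unity $\zeta$. An automorphism $\sigma$ fixing this trace satisfies $|\sigma\zeta-\zeta|=q'|\sigma\zeta-\zeta|$, so it fixes $\zeta$. Hence $F$ is generated by the values of $\chi$.
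\end{proof}

\begin{thm}[Drinfeld]\label{thm:drinfeld}
If $\LL$ is irreducible, there is an abelian scheme $\pi\colon B\to C$ of relative dimension $d$ with $\End(B)\otimes\Q\cong F$, such that $\LL$ is a summand of $R^1\pi_*\overline{\Q}_{\ell_0}$.
\end{thm}

This form of Drinfeld's result is \cite[Theorem~2.2]{KYZ}; see also \cite[Proposition~19, Remark~20]{ST}. It implies that $F$ is totally real. Indeed, the two Frobenius eigenvalues at a point with residue field $\F_{q'}$ are Weil numbers of weight one with product $q'$, so they are complex conjugates.

A \emph{quadratic twist} of an abelian scheme will mean its twist by a character of $\pi_1$ with values in $\{\pm1\}$. Since $-1$ commutes with all homomorphisms, twisting preserves endomorphism rings, polarizations and Rosati involutions. We prove the following refinement at the end of \S\ref{sec:torsion}.

\begin{prop}\label{prop:model}
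Suppose $\LL$ is irreducible, and let $\ell\geq3$ be a prime different from $p$. There exist a principally polarized abelian scheme $A\to C$ of dimension $8d$ with $\End(A)\otimes\Q\cong M_8(F)$, a connected finite \'etale cover $C'\to C_k$, and a quadratic twist $A'$ of $A_{C'}$, such that:
\begin{enumerate}
\item $k(C')$ is Galois over $\F_q(C)$, and the type $(g',n')$ of $C'$ satisfies $2g'-2+n'=m(2g-2+n)$ for an integer $1\leq m\leq|\GL_{2d}(\F_\ell)|$;
\item $A'[\ell]$ is constant, and $A'$ is totally degenerate at every cusp of $C'$;
\item $\deg\omega_{A'}\leq 4d(2g'-2+n')$.
\end{enumerate}
\end{prop}

\section{Periods at a cusp}

We recall the higher-dimensional form of the Tate curve, due to Mumford, Raynaud and Faltings--Chai \cite[Chapters II and III]{FC}. Part (2) follows from (1) by Kummer theory, and part (3) is in \cite[III.9]{FC}.

\begin{thm}\label{thm:unif}
Let $\kappa$ be a field, $E=\kappa((t))$, and $B/E$ a totally degenerate abelian variety whose torus is split. Let $X$ and $Y$ be the character groups of the tori of $B$ and $B^t$. Put $T=\Hom(X,\mathbb G_m)$, and let $v\colon T(E)\to\Hom(X,\Z)$ be the valuation. There is an embedding $Y\subset T(E)$ with the following properties, all functorial in $B$.
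\begin{enumerate}
\item The map $v|_Y$ is injective with finite cokernel, and $B(E^s)=T(E^s)/Y$ as Galois modules.
\item For $\ell$ invertible in $\kappa$, there is an exact sequence of Galois modules
\[
0\to\Hom(X,\Z_\ell(1))\to T_\ell B\to Y\otimes\Z_\ell\to0 .
\]
For some $u$ in the inertia group, the kernel and the image of $u-1$ on $V_\ell B$ both equal $W=\Hom(X,\Q_\ell(1))$.
\item Suppose $\kappa=k$. The invariant differentials of the N\'eron models of $B$ and $B^t$ are $X\otimes k[[t]]$ and $Y\otimes k[[t]]$. Up to sign, the Kodaira--Spencer map is the $E$-linear map
\[
\theta\colon Y\otimes E\to\Hom(X,E\,dt),\qquad \theta(y)(x)=\dlog x(y)\quad(y\in Y,\ x\in X).
\]
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:sign}
Let $B$ be as in Theorem~\ref{thm:drinfeld}, and $z$ a cusp of $C_k$. Then $B$ becomes totally degenerate over a finite Galois extension of the local field at $z$. For $\ell\neq p$, each element of the inertia group at $z$ acts on $T_\ell B$ as $\pm1$ times a unipotent operator.
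\end{lem}

\begin{proof}
Choose a finite Galois extension over which $B$ is semistable, and let $X$ be the character group of the toric part of the reduction. As $\LL$ has infinite monodromy at $z$, we have $X\neq0$. Now $X\otimes\Q$ is an $F$-vector space and $\rk X\leq\dim B=[F:\Q]$. So it is a line, and the reduction is totally degenerate.

The inertia group at $z$ acts on $X$ and $Y$ through a finite quotient, compatibly with $v$ and with the sequence in Theorem~\ref{thm:unif}(2). It acts on the line $X\otimes\Q$ by roots of unity of the totally real field $F$, that is, by signs. It acts on $Y\subset\Hom(X,\Z)$ by the same signs, and the exact sequence gives the claim.
\end{proof}

\section{Separable \texorpdfstring{$p$}{p}-torsion}\label{sec:torsion}

\begin{lem}\label{lem:finite}
If $B$ is a totally degenerate abelian variety over $E=k((t))$, then $B(E^s)[p^\infty]$ is finite.
\end{lem}

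\begin{proof}
Write this group as $Y'/Y$ with $Y'\subset T(E^s)$. The coordinates of a point of $Y'$ are both separable and purely inseparable over $E$, so $Y'\subset T(E)$. The valuation $v$ is injective on $Y'$, because it is injective on $Y$ and $T(E)$ has no $p$-torsion. Thus $Y'/Y$ embeds in the finite group $\Hom(X,\Z)/v(Y)$.
\end{proof}

The next statement is the heart of the argument.

\begin{prop}\label{prop:arakelov}
Let $(\bar C,Z)$ be a pointed curve of type $(g,n)$ over $k$, with function field $K$. Let $B\to C$ be an abelian scheme of dimension $d$, totally degenerate at every cusp, with an action of the ring of integers $\OO_F$ of a number field of degree $d$. If $B(K^s)[p]=0$, then the Kodaira--Spencer map of $B$ is injective, and
\[
\deg\omega_B+\deg\omega_{B^t}\leq d(2g-2+n).
\]
\end{prop}

\begin{proof}
A logarithmic derivative has at most a simple pole. So, by Theorem~\ref{thm:unif}(3), the Kodaira--Spencer map extends to a map
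\[
\omega_{B^t}\to\omega_B^\vee\otimes\Omega^1_{\bar C}(Z)
\]
of vector bundles of rank $d$ on $\bar C$. If it is injective, its determinant gives the inequality. Let $E=k((t))$ be the completion of $K$ at a cusp, and suppose that the kernel $J\subset Y\otimes E$ of $\theta$ is non-zero. We descend a vector of $J$ from $E$ to $k$, and then to $\F_p$.

\emph{From $E$ to $k$.} By functoriality $x(ay)=(ax)(y)$ for $a\in\OO_F$, so $J$ is an $\OO_F\otimes E$-submodule. The lattice $Y$ has rank $d$, so it is an invertible $\OO_F$-module. Hence
\[
Y\otimes k\cong\OO_F\otimes k\cong\prod_i k[\epsilon]/(\epsilon^{e_i}),
\]
where the $e_i$ are ramification indices above $p$. Every ideal of $\prod_iE[\epsilon]/(\epsilon^{e_i})$ has the form $\prod_i(\epsilon^{j_i})$, and so is defined over $k$. Therefore $J\cap(Y\otimes k)\neq0$.

\emph{From $k$ to $\F_p$.} Fix a basis $y_1,\dots,y_d$ of $Y$. Choose a non-zero vector $\sum c_iy_i\in J$ with $c_i\in k$, having as few non-zero coefficients as possible, and scale it so that one of them is $1$. Then
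\[
\sum_i c_i\dlog x(y_i)=0\qquad\text{for all }x\in X .
\]
The Cartier operator is $p^{-1}$-linear and fixes logarithmic differentials. Applying it, we find $\sum c_i^{1/p}y_i\in J$. The difference of the two vectors has fewer non-zero coefficients, so it vanishes. Thus all $c_i$ lie in $\F_p$.

We have found $y\in Y$, not divisible by $p$ in $Y$, with $\dlog x(y)=0$ for all $x\in X$. Each $x(y)$ is then a $p$-th power in $E$. So $y=w^p$ for some $w\in T(E)$, and $w\notin Y$. The image of $w$ in $B(E)$ has order $p$. A torsion point is algebraic over $K$, and $E/K$ is separable, so this point lies in $B(K^s)$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Let $K=\F_q(C)$, and take $B$ from Theorem~\ref{thm:drinfeld}. After an isogeny we may assume that $\OO_F$ acts on $B$. The group $H=B(K^s)[p^\infty]$ is finite by Lemmas~\ref{lem:sign} and~\ref{lem:finite}. It is stable under $\Gal(K^s/K)$ and $\OO_F$, so it defines an \'etale $\OO_F$-linear isogeny $B\to B/H$ over $K$. An \'etale isogeny is surjective on $K^s$-points, so $(B/H)(K^s)=B(K^s)/H$ has no $p$-torsion. Replacing $B$ by $B/H$, we may assume $B(K^s)[p]=0$.

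Put $A=(B\times B^t)^4$. By Zarhin's trick \cite[IX.1.1]{MB}, it has a principal polarization over $K$. It is isogenous to $B^8$, so $\End(A)\otimes\Q\cong M_8(F)$.

Let $C'\to C_k$ be the cover defined by the kernel of
\[
\pi_1(C_k)\to\GL(B[\ell])/\{\pm1\},
\]
and let $m$ be its degree. This homomorphism extends to $\pi_1(C)$, so its kernel is normal in $\pi_1(C)$. By Lemma~\ref{lem:sign}, the inertia groups of the cover are $\ell$-groups. The cover is therefore tame, even when $p=2$, and Riemann--Hurwitz gives (1).

The group $\pi_1(C')$ acts on $B[\ell]$ by a character with values in $\{\pm1\}$. Let $B'$ and $A'=(B'\times B'^t)^4$ be the twists of $B_{C'}$ and $A_{C'}$ by this character. Then $B'[\ell]$ is constant, and by duality so is $A'[\ell]$. An abelian variety with constant $\ell$-torsion, $\ell\geq3$, is semistable in residue characteristic different from $\ell$ \cite[IX.4.7]{SGA7}. With Lemma~\ref{lem:sign}, this shows that $B'$ and $A'$ are totally degenerate at all cusps, which is (2).

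Finally, $B'$ is isomorphic to $B$ over $K^s$, so Proposition~\ref{prop:arakelov} applies to it. Since $\deg\omega_{A'}=4(\deg\omega_{B'}+\deg\omega_{B'^t})$, we obtain (3).
\end{proof}

\section{Endomorphism rings in families}

For a principally polarized abelian scheme $A$ with Rosati involution $\dagger$, the \emph{Rosati form} on $\End(A)$ is $\langle a,b\rangle=\tr(ab^\dagger\mid V_\ell A)$. It is symmetric, integer-valued and positive definite \cite[\S\S19--21]{Mum}.

\begin{prop}\label{prop:rings}
Fix a prime $\ell\geq3$, a type $(g,n)$, and integers $N$ and $h$. Consider all primes $p\neq\ell$, all pointed curves $(\bar C,Z)$ of type $(g,n)$ over $\overline{\F}_p$, and all principally polarized abelian schemes $A\to C$ of dimension $N$ such that $A[\ell]$ is constant, $A$ is totally degenerate at every cusp, and $\deg\omega_A\leq h$. Then the rings $\End(A)$, equipped with their Rosati forms, fall into finitely many isomorphism classes.
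\end{prop}

We will use Tate's conjecture on endomorphisms, proved by Zarhin and Mori \cite[XII.2.5]{MB} and by Faltings \cite[VI.3]{FW}. It says that if $A$ is an abelian variety over a finitely generated field in which $\ell$ is invertible, then the Galois module $V_\ell A$ is semisimple, with endomorphism algebra $\End(A)\otimes\Q_\ell$. A totally degenerate cusp gives the following geometric version.

\begin{lem}\label{lem:tate}
Let $\kappa$ be a finitely generated field in which $\ell$ is invertible, and $C$ a dense open subset of a smooth, projective, geometrically connected curve $\bar C/\kappa$. Let $A\to C$ be an abelian scheme which is totally degenerate, with split torus, at a point $z\in\bar C(\kappa)$. Then
\[
\End(A)\otimes\Q_\ell=\End_{\pi_1(C_{\bar\kappa})}(V_\ell A).
\]
\end{lem}

\begin{proof}
Write $V=V_\ell A$, and let $\mathcal E$ be the algebra on the right. As $\pi_1(C_{\bar\kappa})$ is normal in $\pi_1(C)$, it acts semisimply on $V$. So $\mathcal E$ is a semisimple algebra.

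Take $u$ and $W$ as in Theorem~\ref{thm:unif}(2), at the point $z$. The algebra $\mathcal E$ commutes with $u$, so it preserves $W$. If $e\in\mathcal E$ kills $W$, then $(u-1)e=e(u-1)=0$, so $eV\subset W$. The kernel of $\mathcal E\to\End(W)$ is thus an ideal of square zero, and therefore vanishes.

The decomposition group $D$ at $z$ normalizes $\mathcal E$, and acts on $W$ by scalars, namely by the cyclotomic character. Since $\mathcal E$ acts faithfully on $W$, it follows that $D$ commutes with $\mathcal E$. As $z$ is rational, $D$ and $\pi_1(C_{\bar\kappa})$ generate $\pi_1(C)$. Hence $\mathcal E=\End_{\pi_1(C)}(V)=\End(A)\otimes\Q_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rings}]
\emph{Step 1: finitely many families.}
Let $M$ be the moduli scheme over $\Lambda=\Z[1/\ell,\zeta_\ell]$ of principally polarized abelian schemes of dimension $N$ with symplectic level $\ell$ structure. We use the following properties of its minimal compactification $M^*$ \cite[V.2.3, V.2.5]{FC}. It is projective over $\Lambda$, and the Hodge line bundle extends to an ample line bundle $\omega$ on it. The classifying map of an abelian scheme $A$ on a smooth curve $C$ extends to $f\colon\bar C\to M^*$, with $\deg f^*\omega=\deg\omega_A$. The reduction at $z$ is totally degenerate exactly when $f(z)$ lies in the smallest boundary stratum $M^0$, which is closed.

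Given $A\to C$ as in the statement, choose a level structure, and embed $\bar C$ in $\mathbb P^{g+1}$ by a line bundle of degree $2g+1$. The graph of $f$ is then a curve of genus $g$ and bounded degree in $\mathbb P^{g+1}\times M^*$. By the theory of the Hilbert scheme, smooth geometrically connected curves of this kind, with $n$ distinct marked points, are parametrized by a scheme of finite type over $\Lambda$. Consider the locus where the marked points map to $M^0$ and all other points map to $M$. It is constructible, by Chevalley's theorem. Write it as a finite union of integral locally closed subschemes, and normalize these.

We obtain finitely many normal integral schemes $S$ of finite type over $\Lambda$. Each carries a curve $\cC\to S$, the complement of $n$ disjoint sections in a smooth proper curve, and a principally polarized abelian scheme $\cA\to\cC$. The group $\cA[\ell]$ is constant, and $\cA$ is totally degenerate at the cusps of every fibre of $\cC$. Each $A\to C$ in the statement is the fibre $\cA_s\to\cC_s$ at a geometric point $s$ of one of these schemes. It suffices to treat one $S$.

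\emph{Step 2: the rank is constant.}
Let $\eta$ be the generic point of $S$. As $\cC$ is normal, the ring $R=\End(\cA)$ equals $\End(\cA_\eta)$. Restriction $R\to\End(\cA_s)$ is injective and preserves Rosati forms, because $V_\ell\cA$ is a local system on the connected scheme $\cC$.

The torus at a cusp of $\cC_\eta$ is split. Indeed, $\cA[\ell]$ and $\mu_\ell$ are constant, so Galois acts trivially on its character group modulo $\ell$; and an automorphism of finite order of a lattice which is trivial modulo $\ell\geq3$ is trivial. So Lemma~\ref{lem:tate} applies to $\cA_\eta$.

The group $\pi_1(\cC)$ acts on $T_\ell\cA$ trivially modulo $\ell$, hence through a pro-$\ell$ group. By Grothendieck's specialization theorem \cite[XIII.2.10--2.12]{SGA1}, the maximal pro-$\ell$ quotients of $\pi_1(\cC_{\bar\eta})$ and $\pi_1(\cC_s)$ are isomorphic, compatibly with their maps to that of $\pi_1(\cC)$. The two groups therefore have the same image in $\GL(V_\ell\cA)$, up to conjugacy. It follows that
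\[
\rk\End(\cA_s)\leq\dim\End_{\pi_1(\cC_s)}(V_\ell\cA)=\dim\End_{\pi_1(\cC_{\bar\eta})}(V_\ell\cA)=\rk R .
\]

\emph{Step 3: the index is bounded.}
By Step 2, $\End(\cA_s)$ is a subring of $R\otimes\Q$ containing $R$. The Rosati form is integer-valued on it, so
\[
R\subset\End(\cA_s)\subset R^\vee=\{a\in R\otimes\Q:\langle a,R\rangle\subset\Z\}.
\]
As $R^\vee/R$ is finite, there are finitely many possibilities for $\End(\cA_s)$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to consider trace fields $F$ of degree exactly $d$. There are finitely many cyclotomic fields of this degree, so by Lemma~\ref{lem:reducible} we may assume that $\LL$ is irreducible. Take $\ell=3$ if $p\neq3$, and $\ell=5$ if $p=3$. Let $A$, $C'$ and $A'$ be as in Proposition~\ref{prop:model}.

The type of $C'$ and the degree of $\omega_{A'}$ are bounded in terms of $g$, $n$ and $d$. By Proposition~\ref{prop:rings}, the ring
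\[
R=\End(A_{C'})=\End(A'),
\]
with its Rosati form, belongs to a finite list depending only on $g$, $n$ and $d$.

The group $\Gal(k(C')/\F_q(C))$ acts on $R$ by ring automorphisms, with ring of invariants $\End(A)$. It preserves the Rosati form, since the polarization is defined over $C$. A positive definite lattice has finitely many isometries, so for each $R$ there are finitely many possible images of this group. Hence there are finitely many possibilities for the ring $\End(A)$. The field $F$ is the centre of $\End(A)\otimes\Q\cong M_8(F)$, and the theorem follows.
\end{proof}

\begin{rmk}
We descend the whole ring from $C'$ to $C$ because a trace field can shrink on an \'etale cover. For example, let $q$ be odd with $\sqrt2\in\F_q$, and let $E_t$ be the elliptic curve $y^2=x^3+4tx^2+2t^2(1+t)x$, for $t\neq0,\pm1$. Dividing by $(0,0)$ gives an isogeny $\mu_t\colon E_t\to E_{-t}$ of degree two which multiplies $dx/y$ by $\sqrt2$, so $\mu_{-t}\mu_t=2$. The Weil restriction of $E_t$ along $t\mapsto t^2$ thus has endomorphism algebra $\Q(\sqrt2)$. Its rank two local systems have trace field $\Q(\sqrt2)$, while their pullbacks to the $t$-line have trace field $\Q$. So the invariance asserted in \cite[Lemma~6.2(1)]{Lam} does not hold in the generality stated there. The proof above makes no use of it.
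\end{rmk}

\end{document}
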